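\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\title{Periodic directions on the Mucube via screw motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an infinite surface tiled by squares, a straight-line trajectory of
rational slope need not close up. For the Mucube, the triply periodic
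polyhedron of Coxeter and Petrie,
Oliveira--Ram\'irez--Sadanand--Shrestha showed that the periodic
directions form one orbit of an explicit subgroup of $\SL_2(\ZZ)$. We
give a short, self-contained proof of their theorem. We code
trajectories by words in two quarter-turns of $\RR^3$, and we place
these quarter-turns in a two-parameter family of pairs of screw
motions. The theorem then follows by running a Euclidean algorithm on
the direction while keeping track of the two parameters. No cylinder
decompositions, Veech groups, homology or computer calculations are
needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

On a compact translation surface tiled by squares, all trajectories of
rational slope that miss the corners are closed. Veech \cite{Veech}
showed that in every other direction the flow is uniquely ergodic. On
an infinite periodic surface a trajectory of rational slope may instead
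escape, and one must decide which slopes do so. This problem was taken
up by Hubert--Leli\`evre--Troubetzkoy \cite{HLT} for the wind-tree
model and by Hooper--Hubert--Weiss \cite{HHW} for the infinite
staircase.

Our subject is the \emph{Mucube} $M$ of Coxeter and Petrie
\cite{Coxeter}. It is the boundary of the set
\[
 \{(x,y,z)\in\RR^3:\text{at least two of $x,y,z$ are within
 $\tfrac12$ of an even integer}\},
\]
a network of square tunnels parallel to the three axes. It is a
connected surface made of unit squares, six of which meet at each
\emph{cone point}. The translation cover of its compact quotient was
studied by Athreya--Lee \cite{AL} and by
Guti\'errez-Romo--Lee--Sanchez \cite{GLS}. The periodic directions of
$M$ itself were determined by Oliveira--Ram\'irez--Sadanand--Shrestha
\cite{ORSS}. The purpose of this note is to give a simpler proof of
their result.

\subsection{Main result}

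Throughout, trajectories avoid the cone points. The direction of a
trajectory is recorded by choosing a face that it crosses and an
isometry of that face with $[0,1]^2$. A trajectory is \emph{drift
periodic} if it is preserved by a nonzero translation of $\RR^3$; it is
then unbounded, and so not periodic. Set
\[
 \Theta=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
 A=\begin{bmatrix}1&4\\0&1\end{bmatrix},\qquad
 B=\begin{bmatrix}5&-8\\2&-3\end{bmatrix},
\]
and
\[
 H=\langle\Theta,A,B\rangle,\qquad
 \Gamma=\bigl\langle A,\ \{h\Theta h^{-1}:h\in H\}\bigr\rangle .
\]
Matrices act on column vectors, which we write as rows to save space. A
vector $(p,q)\in\ZZ^2$ is \emph{primitive} if $\gcd(p,q)=1$.

\begin{theorem}[Characterization of periodic directions
{\cite[Theorem 1.1]{ORSS}}]\label{thm:main}
A trajectory on $M$ with primitive direction $v\in\ZZ^2$ is periodic if
and only if $v\in\Gamma\cdot(1,0)$. Otherwise it is drift periodic.
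\end{theorem}

\begin{remark}
The statement applies to every starting point and to every
identification of a face with $[0,1]^2$. Independence of these choices
is part of what we prove.
\end{remark}

\subsection{Analogous Results in Other Settings}

Fuchs--Fuchs \cite{FF} described the closed geodesics of the
tetrahedron, cube, octahedron and icosahedron. Hooper--Javornik
\cite{HJ} treated the Necker cube surface, a doubly periodic polyhedron
with square faces. There a geodesic closes exactly when its slope is a
ratio of two odd integers, and the other rational slopes are drift
periodic.

\subsection{Further remarks on the proof}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in \cite{ORSS}. It first shows that every maximal cylinder of $M$ has
area four. It then descends through quotients of genus three and genus
one to obtain a criterion for periodicity in terms of cylinders and
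intersection numbers. Finally it uses the Veech group of the genus one
quotient, found with SageMath, together with the cusps of that group and
its action on homology.

We replace these steps by one calculation with two isometries $a,b$ of
$\RR^3$ (Proposition~\ref{prop:rules}). The matrices $A$ and $B$ act on
the pair $(a,b)$ by inserting the factors $a^4$ and $(a^2b)^2$. Both
factors are translations, so the linear parts of $a$ and $b$ never
change, and up to conjugacy only two numbers remain to be followed.

Several ingredients are borrowed. Testing periodicity by the order of a
rigid motion comes from \cite[Section 6]{ORSS}. The action of
$\SL_2(\ZZ)$ on words in two letters goes back to Nielsen
\cite{Nielsen}; see Series \cite{Series} for cutting sequences and
Schmith\"usen \cite{Sch} for its use on square-tiled surfaces. Our last
step is the usual ping-pong argument for Sanov's free group
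\cite{Sanov}. That group also appears in \cite[Section 11]{ORSS}, where
it acts on homology, as does the device of collecting the conjugates of
$\Theta$ at one end of a word. We prove what we need of each of these.

\subsection{Structure}

Part~\ref{part:geom} converts periodicity into a question about words in
two rigid symmetries of $M$ (Sections~\ref{sec:sym}
and~\ref{sec:unfold}). Part~\ref{part:alg} answers that question.
Section~\ref{sec:screw} contains the calculation with screw motions, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\part{Geometric Characterization}\label{part:geom}

\section{Two rigid symmetries of $M$}\label{sec:sym}

By its definition, $M$ is invariant under signed permutations of the
coordinates and under translations in $(2\ZZ)^3$. In particular it is
invariant under the quarter-turns
\[
 a_0(x,y,z)=(2-z,\ y,\ x),\qquad b_0(x,y,z)=(x,\ z,\ -y).
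\]
Fix the face
$Q=[\frac12,\frac32]\times[-\frac12,\frac12]\times\{\frac12\}$, and
identify it with $[0,1]^2$ by translation. We have
\[
 a_0(\tfrac12,y,\tfrac12)=(\tfrac32,y,\tfrac12),\qquad
 b_0(x,-\tfrac12,\tfrac12)=(x,\tfrac12,\tfrac12).
\]
Thus $a_0$ translates the left edge of $Q$ onto the right edge, and
$b_0$ translates the bottom edge onto the top edge. Neither map
preserves $Q$. The faces across the right, left, top and bottom edges of
$Q$ are therefore $a_0Q$, $a_0^{-1}Q$, $b_0Q$ and $b_0^{-1}Q$.

Since $M$ is connected, it follows that $\langle a_0,b_0\rangle$ is
transitive on faces. Moreover, the symmetry $y\mapsto-y$ maps $Q$ to
itself by a reflection. After moving a trajectory by a symmetry of $M$,
we may thus assume that its direction is recorded in $Q$, using an
identification that differs from the fixed one by a rotation. Such a
rotation changes $v$ by a power of $\Theta\in\Gamma$. Hence \emph{it
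suffices to prove Theorem~\ref{thm:main} for trajectories that start in
the interior of $Q$, with the fixed identification.}

\section{Unfolding and words}\label{sec:unfold}

Let $\TT=(\RR^2\setminus\ZZ^2)/\ZZ^2$ be the punctured torus obtained
from $Q$ by removing the corners and gluing opposite edges. Its
fundamental group, based at the center of the square, is free on the
rightward horizontal loop $\la$ and the upward vertical loop $\lb$. The
conjugacy class of a closed curve is found by writing $\la$, $\la^{-1}$,
$\lb$ or $\lb^{-1}$ each time the curve leaves the square through the
right, left, top or bottom edge.

For primitive $v$, the closed lines in $\TT$ with direction $v$ fill an
annulus, so they are freely homotopic. They therefore determine a word
$w_v$, well defined up to conjugacy. For instance,
\begin{equation}\label{eq:words}
 w_{(1,0)}=\la,\qquad w_{(1,1)}=\la\lb,\qquad w_{(2,1)}=\la^2\lb .
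\end{equation}

\begin{definition}
For isometries $a,b$ of $\RR^3$, let
\[
 P(a,b)=\{v\in\ZZ^2\text{ primitive}: w_v(a,b)\text{ has finite order}\}.
\]
This set is unchanged when $a$ and $b$ are conjugated by the same
isometry.
\end{definition}

For the pair $(a_0,b_0)$, this is the set that we wish to find.

\begin{proposition}[Periodicity characterization using words]
\label{prop:unfold}
A trajectory $\gamma$ that starts in the interior of $Q$ with primitive
velocity $v$ is periodic if $v\in P(a_0,b_0)$, and drift periodic
otherwise.
\end{proposition}

\begin{proof}
Let $\bar\gamma$ be the line in $\TT$ with the same initial point and
velocity, viewed as a sequence of segments in $Q$. If $\gamma$ leaves
$Q$ through the right edge, then its next segment lies in $a_0Q$. The
isometry $a_0^{-1}$ translates the right edge onto the left edge and
preserves angles, so it carries this segment to the next segment of
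$\bar\gamma$. The other three edges behave in the same way. By
induction,
\[
 \gamma(\tau)=g_1\cdots g_n\,\bar\gamma(\tau),
\]
where $g_1,\dots,g_n$ are the letters read by $\bar\gamma$ up to time
$\tau$, evaluated at $(a_0,b_0)$.

Since $\bar\gamma$ has period $1$, we get
$\gamma(\tau+1)=g\gamma(\tau)$ with $g$ conjugate to $w_v(a_0,b_0)$. If
$g$ has finite order, then $\gamma$ is periodic. If not, then some power
of $g$ is a nonzero translation, because the linear part of $g$ is a
signed permutation matrix.
\end{proof}

Next we record how a change of direction corresponds to a change of
pair. Let
\[
 T=\begin{bmatrix}1&1\\0&1\end{bmatrix},\quad
 L=\begin{bmatrix}1&0\\1&1\end{bmatrix},
 \qquad\text{so that}\qquad A=T^4,\quad B=T^2L^2T^{-2}.
\]

\begin{lemma}[Nielsen moves]\label{lem:nielsen}
For all isometries $a,b$ of $\RR^3$,
\[
 P(a,b)=\Theta\,P(b,a^{-1})=T\,P(a,ab)=L\,P(ba,b).
\]
\end{lemma}

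\begin{proof}
A matrix $N\in\SL_2(\ZZ)$ acts on $\TT$ and sends lines of direction $v$
to lines of direction $Nv$. The rotation $\Theta$ fixes the base point
and sends $(\la,\lb)$ to $(\lb,\la^{-1})$. Hence $w_{\Theta v}$ is
conjugate to $w_v(\lb,\la^{-1})$, which gives the first equality.

The shear $T$ is isotopic on $\TT$, by linear interpolation, to the
twist
\[
 (x,y)\mapsto(x+\max(0,2y-1),\ y),\qquad 0\le y\le1 .
\]
This twist fixes $\la$ pointwise and sends $\lb$ to $\la\lb$. Hence
$w_{Tv}$ is conjugate to $w_v(\la,\la\lb)$. Exchanging the two
coordinates shows that $w_{Lv}$ is conjugate to $w_v(\lb\la,\lb)$.
\end{proof}

\part{Algebraic Characterization}\label{part:alg}

\section{A family of screw motions}\label{sec:screw}

We now keep the linear parts of $a_0$ and $b_0$, and let their
translation parts vary.

\begin{definition}
Let $s,t\in\ZZ$. A pair $(a,b)$ has \emph{type} $(s,t)$ if
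\[
 a(x,y,z)=(\alpha_1-z,\ y+s,\ x+\alpha_2),\qquad
 b(x,y,z)=(x-s,\ z+\beta_1,\ -y-\beta_2)
\]
for some real constants with
$\alpha_1+\alpha_2+\beta_1+\beta_2=2(t-s)$.
\end{definition}

Geometrically, $a$ and $b$ are quarter-turn screw motions about
perpendicular axes at distance $|t-s|$, and each advances by $|s|$ along
its axis.

Conjugating a pair by the translation by $(u_1,u_2,u_3)$ preserves $s$
and adds
\[
 (-u_1-u_3,\ \ u_1-u_3,\ \ u_3-u_2,\ \ u_3+u_2)
\]
to $(\alpha_1,\alpha_2,\beta_1,\beta_2)$. Every vector with coordinate
sum zero has this form. So all pairs of type $(s,t)$ are conjugate, and
we may write $P_{s,t}=P(a,b)$ for any one of them. The pair $(a_0,b_0)$
has $s=0$ and constants $(2,0,0,0)$, so
\begin{equation}\label{eq:mucube}
 P(a_0,b_0)=P_{0,1}.
\end{equation}

The following proposition is the heart of the proof.

\begin{proposition}[Rules for the sets $P_{s,t}$]\label{prop:rules}
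Let $s,t\in\ZZ$.
\begin{enumerate}
\item[(1)] The set $P_{s,t}$ contains $(1,0)$ if and only if $s=0$,
contains $(1,1)$ if and only if $s=t$, and contains $(2,1)$ if and only
if $t=0$.
\item[(2)] We have
$P_{s,t}=\Theta\,P_{s,t}=A\,P_{s,\,t+2s}=B\,P_{s+2t,\,t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(a,b)$ have type $(s,t)$, and put $c=a^2b$.

(1) Composing the maps gives
\begin{align}
 ab(x,y,z)&=(y+\alpha_1+\beta_2,\ \ z+\beta_1+s,\ \ x+\alpha_2-s),
 \notag\\
 c(x,y,z)&=(-x+\alpha_1-\alpha_2+s,\ \ z+\beta_1+2s,\ \
            y+\alpha_1+\alpha_2+\beta_2).\label{eq:c}
\end{align}
Therefore $a^4$, $(ab)^3$ and $c^2$ are the translations by
\[
 4s\,(0,1,0),\qquad 2(t-s)\,(1,1,1),\qquad 2t\,(0,1,1),
\]
respectively. In view of \eqref{eq:words}, this proves (1).

(2) For $\Theta$, choose the pair whose four constants all equal
$k=(t-s)/2$, and let $\sigma(x,y,z)=(-y,x,-z)$. Then
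\begin{align*}
 \sigma a(x,y,z)&=(-y-s,\ k-z,\ -x-k)=b\sigma(x,y,z),\\
 \sigma b(x,y,z)&=(-z-k,\ x-s,\ y+k)=a^{-1}\sigma(x,y,z).
\end{align*}
So $\sigma$ conjugates $(a,b)$ to $(b,a^{-1})$, and
Lemma~\ref{lem:nielsen} gives $P_{s,t}=\Theta P_{s,t}$.

For $A$, replacing $b$ by $a^4b$ adds $4s$ to $\beta_1$ and changes
nothing else. So $(a,a^4b)$ has type $(s,t+2s)$, and
Lemma~\ref{lem:nielsen} gives
$P_{s,t}=T^4P(a,a^4b)=A\,P_{s,\,t+2s}$.

For $B$, let $(a',b')$ be the pair with
\[
 s'=s+2t,\qquad
 (\alpha_1',\alpha_2',\beta_1',\beta_2')
 =(\alpha_1,\ \alpha_2+2t,\ \beta_1-4t,\ \beta_2-2t).
\]
Its constants sum to $2(t-s')$, so it has type $(s+2t,t)$. We have
$a'=c^2a$, because $c^2$ is the translation by $(0,2t,2t)$. We also have
$(a')^2b'=c$, because passing to the primed parameters leaves
\eqref{eq:c} unchanged. Lemma~\ref{lem:nielsen} now gives
\[
 P_{s,t}=T^2P(a,c)=T^2L^2P(a',c)=T^2L^2T^{-2}P(a',b')
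 =B\,P_{s+2t,\,t}.\qedhere
\]
\end{proof}

\section{Characterization of periodic directions on $M$}\label{sec:proof}

\subsection{A Euclidean algorithm for $H$}

Up to the action of $H$, the three directions in
Proposition~\ref{prop:rules}(1) are the only ones.

\begin{lemma}\label{lem:euclid}
The $H$-orbit of every primitive vector contains $(1,0)$, $(1,1)$ or
$(2,1)$.
\end{lemma}

\begin{proof}
Choose $(p,q)$ in the orbit with $|q|$ minimal. We may change its sign,
as $\Theta^2=-\mathrm{Id}$. If $q=0$, we obtain $(1,0)$. Otherwise take
$q>0$, and apply a power of $A$ to arrange that $-q\le p<3q$.

The second coordinates of $\Theta\cdot(p,q)$ and $B^{\pm1}\cdot(p,q)$
are $p$ and $q\pm2(p-2q)$. Minimality thus rules out both $|p|<q$ and
$0<|p-2q|<q$. This leaves $p\in\{-q,q,2q\}$. By primitivity, $(p,q)$ is
$(-1,1)=\Theta\cdot(1,1)$, $(1,1)$ or $(2,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

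\begin{proof}
By Section~\ref{sec:sym}, Proposition~\ref{prop:unfold} and
\eqref{eq:mucube}, we must show that $P_{0,1}=\Gamma\cdot(1,0)$.
Proposition~\ref{prop:rules}(2) gives, for all $n\in\ZZ$,
\begin{equation}\label{eq:action}
 \Theta P_{s,t}=P_{s,t},\qquad
 A^{-n}P_{s,t}=P_{s,\,t+2ns},\qquad
 B^{-n}P_{s,t}=P_{s+2nt,\,t}.
\end{equation}

$(\supseteq)$ By \eqref{eq:action}, the group $H$ permutes the sets
$P_{s,t}$. Since $\Theta$ preserves every one of them, so does
$h\Theta h^{-1}$ for each $h\in H$. Also $AP_{0,1}=P_{0,1}$. Thus
$\Gamma$ preserves $P_{0,1}$, which contains $(1,0)$ by
Proposition~\ref{prop:rules}(1).

$(\subseteq)$ Let $v\in P_{0,1}$. By Lemma~\ref{lem:euclid}, $v=he$ with
$h\in H$ and $e\in\{(1,0),(1,1),(2,1)\}$. Write $h=NW$, where
$N\in\Gamma$ and $W$ is a word in $\Theta^{\pm1},A^{\pm1},B^{\pm1}$ that
is as short as possible. The word $W$ contains no $\Theta^{\pm1}$, since
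\[
 U\Theta^{\pm1}V=(U\Theta^{\pm1}U^{-1})\,UV
\]
and the first factor could be absorbed into $N$. An initial $A^{\pm1}$
could be absorbed as well. Hence either $W$ is empty, or
$W=B^{n_1}A^{n_2}B^{n_3}\cdots$ is a finite alternating product with all
$n_i\ne0$.

Since $N$ preserves $P_{0,1}$, we have $e\in W^{-1}P_{0,1}$. By
\eqref{eq:action} this set is $P_{s,t}$, where $(s,t)$ is obtained from
$(0,1)$ by the successive steps
\[
 s\mapsto s+2n_1t,\qquad t\mapsto t+2n_2s,\qquad
 s\mapsto s+2n_3t,\qquad\dots
\]
These steps keep $s$ even and $t$ odd, so $t\neq0$ and $s\ne t$.
Proposition~\ref{prop:rules}(1) therefore forces $e=(1,0)$ and $s=0$.

Now if $|x|<|y|$ and $n$ is a nonzero integer, then $|x+2ny|>|y|$. So,
by induction, each step alters the coordinate of smaller absolute value
and turns it into the larger one. In particular $s\ne0$ from the first
step on. Hence $W$ is empty, and $v=N\cdot(1,0)$.
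\end{proof}

\begin{remark}
The proof gives a test for periodicity. Reduce $v$ to one of the three
basic vectors by the moves in Lemma~\ref{lem:euclid}, update $(s,t)$ by
\eqref{eq:action} starting from $(0,1)$, and read off the answer from
Proposition~\ref{prop:rules}(1).
\end{remark}

\begin{example}
The matrix $B^{-1}$ takes $(5,2)$ to $(1,0)$ and $P_{0,1}$ to $P_{2,1}$,
so the direction $(5,2)$ is drift periodic. For $(18,13)$ the test runs
as follows.
\[
\begin{array}{c|cccccc}
 \text{apply}& &B&A^{-1}&\Theta^{-1}&A&B^{-1}\\ \hline
 v&(18,13)&(-14,-3)&(-2,-3)&(-3,2)&(5,2)&(1,0)\\
 (s,t)&(0,1)&(-2,1)&(-2,-3)&(-2,-3)&(-2,1)&(0,1)
\end{array}
\]
It ends at $(1,0)$ with $s=0$, so $(18,13)$ is periodic. Both
conclusions agree with examples given in \cite{ORSS}.
\end{example}

\end{document}
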